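\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Universal asymptotics of catalytic equations: a short proof]
{A short proof of the universal asymptotics of positive equations with one catalytic variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drmota and Hainzl proved that a positive, strongly connected catalytic equation of order two has a
dominant square root singularity if it is linear and, under an extra non-degeneracy condition, a
dominant singularity of type $3/2$ if it is non-linear. We give a short analytic proof of both
statements that works for every order and does not need the extra condition. It rests on the
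implicit function theorem and on two elementary sign properties of the linearized equation.
\end{abstract}

\maketitle

\section{Introduction}

Catalytic equations arise when a recursive decomposition has to keep track of an auxiliary
parameter, such as the final height of a lattice path \cite{BF} or the root face degree of a planar
map \cite{Tutte}. For example, if $z$ marks the edges of a rooted planar map and $1+u$ its root face
degree, then Tutte's equation reads
\begin{equation}\label{eq:maps}
M(z,u)=1+z(1+u)^2M(z,u)^2+z(1+u)\Big(M(z,u)+\frac{M(z,u)-M(z,0)}{u}\Big).
\end{equation}
The series $M(z,0)=\big(18z-1+(1-12z)^{3/2}\big)/(54z^2)$ has a singularity of type $3/2$, so the
number of maps grows like $12^nn^{-5/2}$. For lattice paths one finds a square root singularity and
the factor $n^{-3/2}$ instead.

We consider the general equation of order $k\ge1$,
\begin{equation}\label{eq:main}
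M(z,u)=zQ\big(z,u,M(z,u),\Delta M(z,u),\dots,\Delta^kM(z,u)\big),
\end{equation}
where $Q(z,u,\alpha_0,\dots,\alpha_k)$ is a polynomial with non-negative coefficients and
$\Delta^j\sum_iY_iu^i=\sum_{i\ge j}Y_iu^{i-j}$. Comparing powers of $z$ shows that there is a unique
power series solution $M(z,u)=\sum_iM_i(z)u^i$, and that its coefficients are non-negative.

Bousquet-M\'elou and Jehanne \cite{BMJ} proved that $M$ is algebraic, which leaves the singular
exponent open. For $k=1$, Drmota, Noy and Yu \cite{DNY} showed that the exponent is $1/2$ in the
linear case and $3/2$ in the non-linear case, by a reduction to a finite positive system. Drmota and
Hainzl \cite{DH} extended this to $k=2$ through a detailed study of a non-positive system of six
equations. In the non-linear case they had to assume that a certain quantity $T$ does not vanish,
and they conjectured that this always holds. Two later papers treat all $k$. Contat and Curien
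\cite{CC} obtain the asymptotics $cz_0^{-n}n^{-5/2}$ for aperiodic non-linear equations, under
slightly weaker connectivity assumptions. Their proof is part of a study of scaling limits of
parking trees and uses random walk estimates and stable L\'evy processes. Banderier and Drmota
\cite{BD} settle linear equations, and also linear systems, by constructing a context-free grammar.

The purpose of this paper is to prove the two main theorems of \cite{DH} by a short argument. We use
none of the results above, not even algebraicity. The simplification comes from following only
\emph{one} root of the kernel, the positive one. The other $k-1$ roots are absorbed in the fact that
the linearized equation is Fredholm on a slightly smaller disc. Every non-degeneracy condition then
follows from a minimum principle (Lemma~\ref{le:min}) and a monotonicity property
(Lemma~\ref{le:mono}).

Several ingredients are borrowed. The curve equation and its positive root come from \cite{BMJ,DH},
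and the double zero of a discriminant is the idea of the quadratic method \cite{Brown}. At the
critical point, the series $\phi$ below essentially describes the steps of the random walk of
\cite{CC}, and Lemma~\ref{le:cusp} corresponds to the critical case of \cite[Corollary~3]{CC}. The
minimum principle, the sign pattern behind Lemma~\ref{le:mono} and the Fredholm property are
familiar from random walks and Wiener--Hopf theory (see e.g.\ \cite{Spitzer}). Banach space methods
were applied to infinite positive systems with compact Jacobian in \cite{Morg}; our Jacobian is not
compact.

\section{Main results}

We write \eqref{eq:main} as $M=F(z,M)$, where $F(z,Y)=zQ(z,u,Y,\Delta Y,\dots,\Delta^kY)$. The
derivative of $F$ with respect to $Y$, taken at the solution, is the operator
\[
L(z)X=\sum_{j=0}^ka_j(z,u)\,\Delta^jX,\qquad
a_j(z,u)=zQ_{\alpha_j}(z,u,M,\Delta M,\dots,\Delta^kM).
\]
Its matrix $L_{il}(z)=[u^i]\,L(z)u^l$, $i,l\ge0$, is the Jacobian matrix of the infinite system
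$M_i=[u^i]F(z,M)$.

\begin{definition}
The \emph{dependency graph} has the vertices $0,1,2,\dots$ and an edge from $l$ to $i$ if the series
$L_{il}(z)$ is non-zero. Equation \eqref{eq:main} is \emph{strongly connected} if $M\ne0$ and this
graph is strongly connected.
\end{definition}

\begin{remark}
It is equivalent to treat the $M_l$ as indeterminates in the Jacobian and to require that no $M_i$
vanishes (see \eqref{eq:comp} below). The last requirement is tacit in \cite{DH} and explicit in
\cite{CC}. It cannot be omitted: $M=z(1+u+u^4M+(\Delta^2M)^2)$ is strongly connected in the purely
formal sense, but $M_0=M_1=z$ and $M_2=M_3=0$.
\end{remark}

\begin{theorem}\label{th:lin}
Suppose that \eqref{eq:main} is strongly connected and that $Q$ is linear (of total degree one) in
$(\alpha_0,\dots,\alpha_k)$. Then all $M_i(z)$ have the same radius of convergence
$z_0\in(0,\infty)$, and near $z_0$
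\[
M_i(z)=g_i(z)-h_i(z)\sqrt{1-z/z_0},
\]
where $g_i,h_i$ are analytic at $z_0$ and $h_i(z_0)>0$. Furthermore, there is $d\ge1$ such that for
every $i$ there are a non-empty set $J$ of residue classes modulo $d$ and constants $c_j>0$ with
\[
[z^n]M_i(z)=c_j\,n^{-3/2}z_0^{-n}\big(1+O(1/n)\big)\qquad(n\equiv j\bmod d,\ j\in J),
\]
and $[z^n]M_i(z)=0$ for all other $n$.
\end{theorem}

\begin{theorem}\label{th:nonlin}
Suppose that \eqref{eq:main} is strongly connected and that $Q$ is non-linear in
$(\alpha_0,\dots,\alpha_k)$. Then all $M_i(z)$ have the same radius of convergence
$z_0\in(0,\infty)$, and near $z_0$
\[
M_i(z)=g_i(z)+h_i(z)(1-z/z_0)^{3/2},
\]
where $g_i,h_i$ are analytic at $z_0$ and $h_i(z_0)>0$. Furthermore, there is $d\ge1$ such that for
every $i$ there are a residue class $j$ modulo $d$ and a constant $c>0$ with
\[
[z^n]M_i(z)=c\,n^{-5/2}z_0^{-n}\big(1+O(1/n)\big)\qquad(n\equiv j\bmod d),
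\]
and $[z^n]M_i(z)=0$ for all other $n$.
\end{theorem}

The case $k=2$, $i\in\{0,1\}$ contains Theorems 1 and 2 of \cite{DH}. The hypothesis $T\ne0$ is not
needed; in fact $T$ is always positive (Remark~\ref{rem:T}).

The proofs use the following standard facts.
\begin{itemize}
\item \emph{Implicit function theorem} \cite[\S15]{Deim}. Let $G(t,w)$ be an analytic map between
complex Banach spaces with $G(0,w_0)=0$ and $\partial_wG(0,w_0)$ invertible. Then the zeros of $G$
near $(0,w_0)$ form the graph of an analytic function $w(t)$.
\item An injective \emph{Fredholm} operator (one with finite-dimensional kernel and closed range of
finite codimension) has a bounded left inverse. The Fredholm property is not affected by adding or
removing finitely many scalar unknowns or equations.
\item \emph{Pringsheim's theorem} \cite[Theorem IV.6]{FS}. A power series with non-negative
coefficients and finite radius of convergence $\rho$ is singular at $\rho$.
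\item \emph{Transfer theorem} \cite[Theorem VI.5]{FS}. Let $f(z)$ be analytic for $|z|<z_0$ and at
all points $\zeta z_0$ with $|\zeta|=1$, $\zeta^d\ne1$. Suppose that all exponents of $f$ are
congruent to $j$ modulo $d$, and that $f=g+h\cdot(1-z/z_0)^\nu$ near $z_0$, with $g,h$ analytic,
$h(z_0)\ne0$ and $\nu\in\{\frac12,\frac32\}$. Then, for $n\equiv j\bmod d$,
\[
[z^n]f(z)=\frac{d\,h(z_0)}{\Gamma(-\nu)}\,n^{-\nu-1}z_0^{-n}\big(1+O(1/n)\big).
\]
\end{itemize}

\section{The Curve Equation}

From now on \eqref{eq:main} is strongly connected. We write $A\succeq B$ if $A-B$ has non-negative
coefficients. The letter $c$ denotes positive constants, which may change from line to line.

If $L_{il}\ne0$, then some monomial of $[u^i]F(z,M)$ is $M_l$ times a non-zero series. Following a
path in the dependency graph, we obtain for all $i,l$ an inequality
\begin{equation}\label{eq:comp}
M_i(z)\succeq cz^nM_l(z).
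\end{equation}
In particular, no $M_i$ vanishes.

The \emph{curve equation} is $\phi(z,u)=1$, where
\[
\phi(z,u)=\sum_{j=0}^ka_j(z,u)u^{-j}=\sum_{s\ge-k}p_s(z)u^s .
\]
Since $L_{il}=\sum_{j\le l}[u^{i-l+j}]a_j$, we have
\begin{equation}\label{eq:toep}
L_{il}\preceq L_{i+1,l+1}\preceq p_{i-l},\qquad\text{and}\qquad L_{il}=p_{i-l}\quad\text{if }l\ge k.
\end{equation}
By strong connectivity, the set $\{s:p_s\ne0\}$ therefore contains a positive and a negative number
and has greatest common divisor $1$. In the non-linear case some $Q_{\alpha_l}$ involves some
$\alpha_j$, so that for suitable $n,s,j$
\begin{equation}\label{eq:nl}
\phi\succeq cz^nu^s\Delta^jM .
\end{equation}
Together with \eqref{eq:comp}, this shows that in the non-linear case $\phi(z,u)$ and $M(z,u)$
converge at the same points $z,u>0$.

Let $\A_r$ be the Banach algebra of power series $X(u)$ with $\|X\|_r=\sum_i|X_i|r^i<\infty$. The
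operator $\Delta^j$ has norm $r^{-j}$. Hence $F:\C\times\A_r\to\A_r$ is analytic, and
\begin{equation}\label{eq:norm}
\|L(z)\|_r\le\phi(|z|,r).
\end{equation}
We abbreviate $M(z,\cdot)$ by $M(z)$. If $M(\rho,r)<\infty$, then $M(z)$ is a continuous
$\A_r$-valued function on $|z|\le\rho$. By the implicit function theorem, it extends analytically to
every point $z$ with $|z|=\rho$ at which $I-L(z)$ is invertible on $\A_r$.

\begin{lemma}\label{le:crit}
There are $z_0,u_0>0$ such that $\phi(z_0,u_0)=1$ and $\phi(z_0,u)\in(1,\infty]$ for all positive
$u\ne u_0$.
\end{lemma}

\begin{proof}
The implicit function theorem at $(z,Y)=(0,0)$ shows that $M(z,1)$ converges for small $z$. Hence
$\phi(\varepsilon,1)\le1$ for some $\varepsilon>0$. The set
$\{(z,u):z\ge\varepsilon,\ u>0,\ \phi(z,u)\le1\}$ is compact, because $\phi$ is lower
semicontinuous, is divisible by $z$, and contains a positive and a negative power of $u$. Let
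$(z_0,u_0)$ be a point of this set with maximal $z_0$.

Suppose that $\phi(z_0,r)<1$ for some $r>0$. In the linear case $\phi$ is a Laurent polynomial. In
the non-linear case $M(z_0,r)<\infty$, and $I-L(z_0)$ is invertible on $\A_r$ by \eqref{eq:norm}.
So $M(z,r)$ is analytic at $z_0$, and by Pringsheim's theorem it converges beyond $z_0$. In both
cases $\phi(z,r)<1$ for some $z>z_0$, a contradiction. Thus $\phi(z_0,u)\ge1$ for all $u>0$, with
equality at $u_0$. There is no other point of equality, since $\phi$ is strictly convex in $\log u$.
\end{proof}

Replacing $u$ by $u_0u$ preserves all hypotheses and multiplies $M_i$ by $u_0^i$. So \emph{we assume
that $u_0=1$}, and we write $L=L(z_0)$. Now $\sum_sp_s(z_0)=1$. By \eqref{eq:toep}, all row sums and
column sums of $L$ are at most $1$, and the condition on the greatest common divisor gives
\begin{equation}\label{eq:circle}
\phi(z_0,u)\ne1\qquad(|u|=1,\ u\ne1).
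\end{equation}

The next two lemmas are the sign properties on which the proof rests.

\begin{lemma}\label{le:min}
Let $X=\sum_iX_iu^i$ be a real series with $X\succeq LX$ and $\liminf X_i\ge0$. Then either $X=0$ or
all $X_i$ are positive.
\end{lemma}

\begin{proof}
Suppose that some $X_i\le0$. Then $\mu=\inf_iX_i\le0$ is attained. If $X_i=\mu$, then
\[
\mu=X_i\ge\sum_lL_{il}X_l\ge\mu\sum_lL_{il}\ge\mu ,
\]
so $X_l=\mu$ whenever $L_{il}>0$. By strong connectivity all $X_l$ equal $\mu$, and hence $\mu=0$.
\end{proof}

\begin{lemma}\label{le:mono}
Let $0<z\le z_0$, and let $X$ be a series with positive coefficients such that $X\succeq L(z)X$.
Suppose that $X(u)$ and $\phi(z,u)$ converge for $0<u<v$, where $v<\infty$. Then
\[
W(u)=(1-\phi(z,u))\,\Delta^kX(u)
\]
satisfies $W'(u)\ge c>0$ on $(0,v)$. In particular, $W(u)$ is not $o(v-u)$ as $u\to v^-$.
\end{lemma}

\begin{proof}
Write $W=\sum_{s\ge-k}w_su^s$ and $\tilde X=u^k\Delta^kX\preceq X$. By \eqref{eq:toep} we have
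$u^kW=\tilde X-L(z)\tilde X$. For $s\ge0$ this gives $w_s\ge[u^{s+k}](X-L(z)X)\ge0$. For $s<0$ we
have $w_s=-[u^s]\phi\,\Delta^kX\le-p_s(z)X_k$. So every term of $W'=\sum_ssw_su^{s-1}$ is
non-negative, and a term with $s<0$ and $p_s\ne0$ is bounded below on $(0,v)$ by a positive constant.
\end{proof}

The following lemma takes care of all the other roots of the curve equation.

\begin{lemma}\label{le:fred}
If $0<r<1$ and $\phi(z_0,u)\ne1$ for $|u|=r$, then $I-L$ is Fredholm on $\A_r$.
\end{lemma}

\begin{proof}
We have $(I-L)(u^kX)=KX$ with $K(u)=u^k(1-\phi(z_0,u))$, and $u^k\A_r$ has codimension $k$. So it is
enough to consider multiplication by $K$. This function is analytic for $|u|<1$ and has no zero on
$|u|=r$. It is therefore a unit of $\A_r$ times finitely many factors $u-a$ with $|a|<r$.
Multiplication by $u-a$ is injective with range $\{X:X(a)=0\}$, since
$(X(u)-X(a))/(u-a)=\sum_{j\ge1}a^{j-1}\Delta^jX$ converges in $\A_r$.
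\end{proof}

Finally we deal with periodicity. We say that there is a walk of \emph{length} $n$ from $l$ to $i$
if $z^n$ occurs in $(L(z)^N)_{il}$ for some $N\ge0$. Let $d$ be the greatest common divisor of the
lengths of the walks from $0$ to $0$. Two walks from $l$ to $i$ have congruent lengths modulo $d$,
since both can be completed in the same way to walks from $0$ to $0$.

\begin{lemma}\label{le:per}
If $|\zeta|=1$ and $\zeta^d\ne1$, then $I-L(\zeta z_0)$ is invertible on $\A_1$.
\end{lemma}

\begin{proof}
Choose $N,n\ge1$ with $(L(z)^N)_{00}\succeq cz^n$ and $\zeta^n\ne1$. By \eqref{eq:toep}, every
diagonal entry of $I+L(z)^N$ is $\succeq1+cz^n$, with the same $c$. The operator norm on $\A_1$ is
the supremum of the absolute column sums, so
\[
\|I+L(\zeta z_0)^N\|_1\le2-(1+cz_0^n)+|1+c\zeta^nz_0^n|<2 .
\]
Hence $I-L(\zeta z_0)^N=2I-(I+L(\zeta z_0)^N)$ is invertible, and so is its factor $I-L(\zeta z_0)$.
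\end{proof}

\section{Linear Equations}

In the linear case the $a_j$ are polynomials, and the equation reads $M=b+L(z)M$ with
$b(z,u)=zQ(z,u,0,\dots,0)\ne0$. For every series $X$ we have
\begin{equation}\label{eq:kernel}
X-L(z)X=(1-\phi(z,u))X(u)+\beta(z,u)X,
\end{equation}
where $\beta(z,u)$ is the linear functional
\[
\beta(z,u)X=\sum_{j=1}^ka_j(z,u)\sum_{i<j}X_iu^{i-j}.
\]

\subsection{Proof of Theorem \ref{th:lin}}
The solution is linear in $b$, and $L(z)$, $z_0$, $d$ do not depend on $b$. The conclusion of the
theorem is preserved under positive linear combinations, so we may assume that $b$ is a monomial.
Then the exponents of each $M_i=[u^i]\sum_NL(z)^Nb$ lie in one residue class modulo $d$. By
\eqref{eq:norm} and Lemma~\ref{le:per}, $M(z)=(I-L(z))^{-1}b$ is analytic, with values in $\A_1$,
for $|z|<z_0$ and at all points $\zeta z_0$ with $|\zeta|=1$, $\zeta^d\ne1$. By the transfer theorem
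it remains to establish the expansion at $z_0$.

By Lemma~\ref{le:crit} we have $\phi_u=0$, $\phi_{uu}>0$ and $\phi_z>0$ at $(z_0,1)$. Hence
$\phi(z,1+t)=1$ has an analytic solution $z=Z(t)=z_0-ct^2+\cdots$. By \eqref{eq:circle} we can fix
$r<1$ such that $u=1$ is the only root of $\phi(z_0,u)=1$ in $r\le|u|\le1$. Define
$S_t:\A_r\to\A_r\times\C$ by
\[
S_tX=\big(X-L(Z(t))X,\ \beta(Z(t),1+t)X\big).
\]
For small $t<0$ we have $M(Z(t))\in\A_1$. So we may put $u=1+t$ in \eqref{eq:kernel} and obtain
\begin{equation}\label{eq:linsys}
S_tM(Z(t))=\big(b(Z(t),\cdot),\ b(Z(t),1+t)\big).
\end{equation}

We claim that $S_0$ is injective. Let $S_0X=0$; we may take $X$ real. By \eqref{eq:kernel},
$X(u)=\beta(z_0,u)X/(\phi(z_0,u)-1)$ is a rational function. Its numerator vanishes at $1$, so its
only possible pole in $|u|\le1$ is a simple pole at $1$. Thus the coefficients $X_i$ converge, and
after a change of sign their limit is non-negative. If $X\ne0$, then all $X_i$ are positive by
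Lemma~\ref{le:min}. This contradicts $\beta(z_0,1)X=0$, since $a_j\ne0$ for some $j\ge1$.

By Lemma~\ref{le:fred}, $S_0$ has a bounded left inverse $\Lambda$, and $\Lambda S_t$ is invertible
for small $t$. Applying $(\Lambda S_t)^{-1}\Lambda$ to \eqref{eq:linsys} shows that, for small
$t<0$, the function $M(Z(t))$ agrees with a convergent power series
\[
M(Z(t))=M(z_0)+Vt+\cdots
\]
with coefficients in $\A_r$. Here $V\succeq0$, because each $M_i$ is increasing, and $V=LV$, because
$Z'(0)=0$.

Suppose that $V=0$. Then the second component of \eqref{eq:linsys} shows that
$b(z_0,u)-\beta(z_0,u)M(z_0)=O((u-1)^2)$. By \eqref{eq:kernel}, the rational function $M(z_0,u)$ has
no pole in $|u|\le1$. So $(1-\phi(z_0,u))\Delta^kM(z_0,u)=O((1-u)^2)$, which contradicts
Lemma~\ref{le:mono} with $X=M(z_0)$ and $v=1$.

Hence all $V_i$ are positive, by Lemma~\ref{le:min}. The negative solution of $Z(t)=z$ is a
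convergent power series $t=-c\sqrt{1-z/z_0}+\cdots$ in $\sqrt{1-z/z_0}$. Substituting it gives the
required expansion. \qed

\section{Non-Linear Equations}

Now $M(z_0,1)<\infty$, so $M(z,u)$ is continuous for $|z|\le z_0$, $|u|\le1$. For
$m=(m_0,\dots,m_{k-1})$ put
\[
P(z,m,u,x)=zQ(z,u,x_0,\dots,x_k)-x,\qquad x_j=u^{-j}\Big(x-\sum_{i<j}m_iu^i\Big).
\]
With the notation $m(Y)=(Y_0,\dots,Y_{k-1})$ we have, for every series $Y$,
\begin{equation}\label{eq:FP}
F(z,Y)-Y=P(z,m(Y),u,Y(u)).
\end{equation}
Along the solution, $P=0$ and $P_x=\phi-1$. At the point $\omega=(z_0,m(M(z_0)),1,M(z_0,1))$ we
therefore have $P=P_x=0$. Moreover $P_{xx}>0$ there, since $Q$ is non-linear and all
$\Delta^jM(z_0,1)$ are positive.

This allows us to complete the square near $\omega$. Let $x=\xi(z,m,u)$ be the analytic solution of
$P_x=0$, and let $D(z,m,u)=P(z,m,u,\xi)$. Then $P-D=(x-\xi)^2E$ with $E$ analytic and
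$E(\omega)>0$. With $y=(x-\xi)\sqrt E$ we get
\begin{equation}\label{eq:morse}
P(z,m,u,x)=D(z,m,u)+y(z,m,u,x)^2,\qquad y(\omega)=0,\quad y_x(\omega)\ne0 .
\end{equation}
Along the solution, for $|z|\le z_0$ and $|u|\le1$ close to $(z_0,1)$, it follows that
\begin{equation}\label{eq:Dy}
D=-y^2,\qquad\phi-1=2yy_x .
\end{equation}

\begin{lemma}\label{le:cusp}
The function $\delta(u)=D(z_0,m(M(z_0)),u)$ satisfies $\delta(u)=\gamma(u-1)^3+\cdots$ with
$\gamma>0$.
\end{lemma}

\begin{proof}
We first show that $M(z_0,u)$ has radius of convergence $1$. Suppose that $M(z_0,v)<\infty$ for some
$v>1$, and let $1<u_*<v$. By Lemma~\ref{le:crit}, $\phi(z,1)<1<\phi(z,u_*)$ for $z<z_0$ close to
$z_0$. The series $X=\partial_zM(z)$ converges at $v$, has positive coefficients and satisfies
$X=\partial_zF+L(z)X\succeq L(z)X$. But $W(1)>0>W(u_*)$, which contradicts Lemma~\ref{le:mono}.

The function $f(\sigma)=\phi(z_0,e^{-\sigma})-1$ is continuous and non-negative on $[0,1]$, with
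$f(0)=0$ and $f''\ge c$ on $(0,1]$. Hence
\[
c\sigma^2/4\le f(\sigma)-2f(\sigma/2)+f(0)\le f(\sigma)\le f(1)\sigma .
\]
By \eqref{eq:Dy}, $-\delta(e^{-\sigma})/f(\sigma)^2$ tends to a positive limit as $\sigma\to0$. So
the order of $\delta$ at $1$ is $2$, $3$ or $4$, and $\delta(u)<0$ for $u<1$ close to $1$.

If the order were even, then $-\delta=\psi^2$ with $\psi$ analytic at $1$. For a suitable sign of
$\psi$, we would have $y=\psi(u)$ along the solution for $z=z_0$ and $u<1$ close to $1$. Since
$y_x\ne0$, this equation can be solved for $x$, and $M(z_0,u)$ would be analytic at $1$. This
contradicts Pringsheim's theorem.
\end{proof}

By Lemma~\ref{le:cusp} and \eqref{eq:Dy}, we have for $z=z_0$ and $|u|\le1$ close to $1$
\begin{equation}\label{eq:32}
|1-\phi(z_0,u)|\asymp|y|\asymp|1-u|^{3/2}.
\end{equation}
By this and \eqref{eq:circle}, we can again fix $r<1$ such that $u=1$ is the only root of
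$\phi(z_0,u)=1$ in $r\le|u|\le1$.

We call $\eta=(\tau,X)\in\C\times\A_r$ a \emph{tangent vector} if it solves the linearized equation
\[
X=\tau\,\partial_zF(z_0,M(z_0))+LX .
\]
Note that $\partial_zF(z_0,M(z_0))$ is non-zero and has non-negative coefficients. For every
$\eta=(\tau,X)$, we denote the corresponding variation of $D$ by
\[
\lambda_\eta(u)=\Big(\tau D_z+\sum_{i<k}X_iD_{m_i}\Big)(z_0,m(M(z_0)),u).
\]
This function is analytic at $u=1$.

\begin{lemma}\label{le:tan}
Let $\eta=(\tau,X)$ be a tangent vector with $\lambda_\eta(1)=0$. If $\tau=0$ or
$\lambda_\eta'(1)=0$, then $\eta=0$.
\end{lemma}

\begin{proof}
We may take $\eta$ real. By \eqref{eq:FP}, the linearized equation says that
\[
(1-\phi(z_0,u))X(u)=\tau P_z+\sum_{i<k}X_iP_{m_i}\qquad(0<|u|\le r),
\]
where the derivatives of $P$ are evaluated along the solution at $z=z_0$. The right-hand side is
analytic for $0<|u|<1$ and continuous up to the unit circle. By the choice of $r$, the function $X$
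extends analytically to $|u|<1$ and continuously to $|u|\le1$, $u\ne1$. Near $1$ the right-hand side
is $\lambda_\eta(u)+O(|y|)$, by \eqref{eq:morse}. So \eqref{eq:32} gives
\begin{equation}\label{eq:X}
X(u)=O\big(1+|\lambda_\eta(u)|\,|1-u|^{-3/2}\big).
\end{equation}
As $\lambda_\eta(1)=0$, we get $X(u)=O(|1-u|^{-1/2})$. By dominated convergence in Cauchy's formula,
the $X_i$ are the Fourier coefficients of an integrable function on the unit circle. Therefore
$X_i\to0$.

If $\tau=0$, then Lemma~\ref{le:min} applies to both $X$ and $-X$, so $X=0$. Now suppose that
$\tau\ne0$, say $\tau>0$, and that $\lambda_\eta'(1)=0$. Then $X\succeq LX$ and $X\ne0$, so all
$X_i$ are positive by Lemma~\ref{le:min}. By \eqref{eq:X}, $X$ is bounded. Hence
$(1-\phi(z_0,u))\Delta^kX(u)=O((1-u)^{3/2})$, which contradicts Lemma~\ref{le:mono} with $v=1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:nonlin}}
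By \eqref{eq:comp}, \eqref{eq:toep} and \eqref{eq:nl}, there is for each $i$ an inequality
$L_{k+s,k}=p_s\succeq cz^nM_i$. So the exponents of $M_i$ lie in one residue class modulo $d$. By
Lemma~\ref{le:per}, $M(z)$ is analytic at all points $\zeta z_0$ with $|\zeta|=1$, $\zeta^d\ne1$.
As before, it remains to establish the expansion at $z_0$.

Let $0<\varepsilon<1$. For $z<z_0$ close to $z_0$ we have $\phi(z,1)<1<\phi(z,1-\varepsilon)$. Hence
the curve equation has a root $u=1+t(z)$ with $t(z)<0$, and $t(z)\to0$ as $z\to z_0^-$. By
\eqref{eq:Dy}, $y$ vanishes at this root, so $u\mapsto D(z,m(M(z)),u)$ has at least a double zero
there. This means that $(t(z),z,M(z))$ is a zero of the analytic map
\[
G(t,z,Y)=\big(Y-F(z,Y),\ D(z,m(Y),1+t),\ D_u(z,m(Y),1+t)\big),
\]
which is defined near $(0,z_0,M(z_0))$ in $\C\times\C\times\A_r$ and takes values in
$\A_r\times\C^2$.

The derivative of $G$ with respect to $(z,Y)$ at $(0,z_0,M(z_0))$ is
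\[
\eta=(\tau,X)\mapsto\big(X-\tau\,\partial_zF-LX,\ \lambda_\eta(1),\ \lambda_\eta'(1)\big).
\]
It is injective by Lemma~\ref{le:tan} and Fredholm by Lemma~\ref{le:fred}, so it has a bounded left
inverse $\Lambda$. The implicit function theorem, applied to $\Lambda G$, yields analytic functions
$Z(t)$, $Y(t)$ such that
\[
z=Z(t(z)),\qquad M(z)=Y(t(z))
\]
for $z<z_0$ close to $z_0$. Since the values $t(z)$ accumulate at $0$, we have $G(t,Z(t),Y(t))=0$
identically.

We now compare coefficients of $t$ in this identity. At the base point
$\partial_tG=(0,\delta'(1),\delta''(1))=0$. By injectivity there is no linear term:
\[
(Z(t),Y(t))=(z_0,M(z_0))+\eta_2t^2+\eta_3t^3+O(t^4),\qquad\eta_j=(\tau_j,X^{(j)}).
\]
The first component of $G=0$ shows that $\eta_2$ and $\eta_3$ are tangent vectors. With
$\lambda_j=\lambda_{\eta_j}$, the other two components give
\begin{align*}
\lambda_2(1)\,t^2+\big(\gamma+\lambda_2'(1)+\lambda_3(1)\big)t^3&=O(t^4),\\
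\big(3\gamma+\lambda_2'(1)\big)t^2&=O(t^3).
\end{align*}
Thus $\lambda_2(1)=0$, $\lambda_2'(1)=-3\gamma$ and $\lambda_3(1)=2\gamma$. In particular
$\eta_2\ne0$, so $\tau_2\ne0$ by Lemma~\ref{le:tan}. As $Z(t(z))<z_0$, we have $\tau_2<0$. Therefore
$t(z)=-c\sqrt{1-z/z_0}+\cdots$ is a convergent power series in $\sqrt{1-z/z_0}$, and so is $M(z)$.

Define $V$ by $\eta_3-(\tau_3/\tau_2)\eta_2=(0,V)$. This is a tangent vector with
$\lambda_{(0,V)}(1)=2\gamma$, so $V=LV$ and $V\ne0$. Furthermore,
\[
M(z)=M(z_0)+(z-z_0)\,X^{(2)}/\tau_2+Vt(z)^3+O(t(z)^4).
\]
Each $M_i$ is convex on $[0,z_0]$, so it lies above its tangent at $z_0$. Since $t(z)<0$, this gives
$-V\succeq0$. By Lemma~\ref{le:min}, all $V_i$ are negative. So the expansion of $M_i$ has no term
$(1-z/z_0)^{1/2}$, and the coefficient of $(1-z/z_0)^{3/2}$ is positive. \qed

\begin{remark}\label{rem:T}
Let $k=2$. Drmota and Hainzl use the coordinate $y_0=x_2$ in place of $x$ and write
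$P=R-u^2y_0-uM_1-M_0$. The critical value $\delta(u)$ does not depend on this choice. At $u_0$, the
curve $P_{y_0}=0$ has slope $\theta=(2u-R_{uy_0})/R_{y_0y_0}$. Differentiating $P$ three times along
this curve gives
\[
\delta'''(u_0)=R_{uuu}+(3R_{uuy_0}-6)\theta+3R_{uy_0y_0}\theta^2+R_{y_0y_0y_0}\theta^3,
\]
which is their quantity $T$. So $T>0$ by Lemma~\ref{le:cusp}.
\end{remark}

\section{Examples}

\begin{example}
Non-negative lattice paths with steps $\pm1,\pm2$, counted by length and final height, satisfy
$E=1+z(u+u^2)E+z\Delta E+z\Delta^2E$. Theorem~\ref{th:lin} applies to $M=zE$. Here
$\phi=z(u^{-2}+u^{-1}+u+u^2)$, so $u_0=1$ and $z_0=1/4$. There are closed walks of lengths $2$ and
$3$, so $d=1$. The number of paths of length $n$ with any fixed final height is therefore
$c\,4^nn^{-3/2}(1+O(1/n))$.
\end{example}

\begin{example}
For planar maps, Theorem~\ref{th:nonlin} applies to $M-1$, where $M$ solves \eqref{eq:maps}. Here
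$\phi=z(1+u)^2(2M+1/u)$, $z_0=1/12$ and $M(z_0,0)=4/3$. Without rescaling $u$, one finds
\[
\delta(u)=\frac{(5u-1)^3(u+3)}{144\,u^2(1+u)^2},
\]
which shows the triple zero of Lemma~\ref{le:cusp} at $u_0=1/5$.
\end{example}

\end{document}
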